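\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,longtable,array,enumitem,float}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\s}{\mathrm{s}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\setlist[enumerate]{label={\textup{(\alph*)}},wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{One-nodal Fano threefolds of arbitrary Picard number}
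\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify Fano threefolds with a single ordinary double point and Picard number at least~$2$.
They form $126$ irreducible families, $89$ nonfactorial and $37$ factorial, and their Picard number is at most~$5$.
With the work of Kuznetsov and Prokhorov on Picard number~$1$, this describes the $1$-nodal degenerations of all $105$ types of smooth Fano threefolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we complete the classification of {\sf $1$-nodal Fano threefolds}.
These are the complex projective threefolds $X$ whose only singularity is one ordinary double point $x_0$ and whose anticanonical class is ample.

For Picard number $\rho(X)=1$ the classification is due to Kuznetsov and Prokhorov~\cite{KP}, who found $17$ nonfactorial and $13$ factorial types.
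The nonfactorial ones were found independently by Cheltsov, Krylov, Martinez-Garcia and Shinder~\cite{CKMS}, and in genus~$12$ earlier by Prokhorov~\cite{P16}.
For $\rho(X)\ge2$ the toric threefolds are contained in Galkin's list~\cite{Ga}, and further examples arise in the study of moduli, see, e.g., \cite[Appendix~A]{CKSZ}.
We remove the restriction on the Picard number altogether.

A nodal Fano threefold is smoothable, and the Mori--Mukai number $\rho$-$m$ of its smoothing~\cite{MM81} will be called its {\sf type}.
By a {\sf family} we mean a connected component of the moduli stack of $1$-nodal Fano threefolds.

\begin{theorem}\label{thm:main}
The $1$-nodal Fano threefolds with $\rho(X)\ge2$ form exactly $126$ families, all of them irreducible. They are distributed as follows:
\[
\begin{array}{c|ccccc|c}
\rho(X)&2&3&4&5&\ge6&\textup{total}\\\hline
\textup{nonfactorial}&34&42&12&1&0&89\\
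\textup{factorial}&26&9&2&0&0&37
\end{array}
\]
\end{theorem}

Theorems~\ref{thm:plane}, \ref{thm:ordinary} and~\ref{thm:factorial} below describe every member of every family.
We do not classify threefolds with several nodes, but we obtain the following consequence for them.

\begin{corollary}\label{cor:nodal}
Exactly $18$ of the $105$ types contain no singular nodal Fano threefold. They are $\PP^3$, the types
\[
\textup{2-33, 2-35, 2-36, 3-27, 3-29, 3-30, 3-31, 4-10, 4-11, 4-12, 5-2, 5-3},
\]
and the five types with $\rho\ge6$.
In particular, a singular nodal Fano threefold has Picard number at most~$5$, and this bound is attained.
\end{corollary}

\subsection{Classification in the nonfactorial case}

A {\sf plane} in $X$ is a surface $\Pi\cong\PP^2$ with $-K_X|_\Pi\cong\cO(1)$.
When $\rho(X)\ge2$ a plane may pass through the node, and this happens exactly when the nef cone of $X$ is smaller than that of its smoothing (Proposition~\ref{prop:dichotomy}).
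The classification splits accordingly into two parts.

On $\FF_1$ we denote by $l$ the pullback of a line, by $e$ the $(-1)$-curve, and by $f=l-e$ the ruling.
We write $\FF(a_0,\dots,a_k)=\PP_{\PP^1}(\bigoplus\cO(a_i))$, with tautological class $M$ and fiber~$F$.
See \S\ref{ss:notation} for the remaining notation.

\begin{theorem}\label{thm:plane}
The $1$-nodal Fano threefolds with a plane through the node form $18$ families, all nonfactorial.
They are the anticanonical models of
\begin{enumerate}
\item\label{it:cubic} smooth divisors in $|3M-3F|$ on $\FF(0,1,1,3)$, which give type~\textup{3-1}, and
\item\label{it:triples} blowups $\Bl_B(V)$, where $\FF_1\cong P\subset V$ is as in Table~\textup{\ref{table:plane}} and $B\subset P$ is a smooth curve, possibly empty or disconnected, of the class given there.
\end{enumerate}
\end{theorem}

\begin{table}[H]
\small
\begin{tabular}{c|c|c|l}
type&$V$&$P$&$B$\\\hline
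2-18&$\FF(0,0,0)$&$M+F$&$4l-2e$\\
2-25&$\FF(0,0,1)$&$M$&$3l-e$\\
2-29&$\FF(0,1,1)$&$M-F$&$2l$ [18]\\
2-24&$W$&preimage of a line&$3l-2e$ [28]\\
2-27&$\rY_7$&plane through the point&$3l-2e$ [18]\\
3-3&$\FF(0,1,2)$&$2M-2F$&$4l+e$\\
3-10&$\{x_0x_2-x_1^2=st\,x_3^2\}\subset\FF(0,1,2,2)$&$x_3=0$&$2l+e$ [36]\\
3-7&$\FF_1\times_{\PP^1}\FF_1$&diagonal&$3l$ [36]\\
3-19&blowup of a line in $Q$&exceptional divisor&$2f$ [28]\\\hline
2-34&&&$0$\\
3-11&&&$3l-e$\\
3-15&&&$2l$ [36]\\
3-17&$\PP_{\FF_1}(\cO\oplus\cO(B-2l+e))$&section with normal&$2l-e$ [31]\\
3-24&(the ``split'' rows)&bundle $\cO(B-2l+e)$&$l$ [24]\\
3-26&&&$f$\\
3-28&&&$e$\\
4-7&&&$l+e$ [36]
\end{tabular}
\medskip
\caption{Threefolds with a plane through the node}\label{table:plane}
\end{table}

A number in brackets is the discriminant $\delta(X)$ of the class group, defined in \S\ref{ss:delta}.
We record it whenever a type has more than one nonfactorial family.

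Most of the other threefolds come from a Fano threefold $Z$ and a curve $\Gamma\subset Z$ by one of four constructions.
\begin{itemize}
\item[(N)] $Z$ is $1$-nodal, $\Gamma$ is smooth, connected and misses the node, and $X=\Bl_\Gamma(Z)$.
\item[(I)] $Z$ is smooth, $\Gamma$ is irreducible with one node, and $X=\Bl_\Gamma(Z)$.
\item[(R)] $Z$ is smooth, $\Gamma$ is a union of two smooth connected curves meeting transversally at one point, and $X=\Bl_\Gamma(Z)$.
\item[(S)] $Z$ is smooth and $\Gamma$ is irreducible with one singular point $p$, a node or an ordinary cusp.
Blow up $p$ and then the strict transform $\widetilde\Gamma$. The threefold $X$ is obtained by contracting the strict transform of the line spanned by $\widetilde\Gamma\cap E_p$ in the exceptional plane~$E_p$.
\end{itemize}

\begin{theorem}\label{thm:ordinary}
The nonfactorial $1$-nodal Fano threefolds with $\rho(X)\ge2$ and no plane through the node form the $71$ families listed in Table~\textup{\ref{table:ordinary}}.
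\end{theorem}

The entries of the table have the form $Z$: $\Gamma$, and each stands for all Fano threefolds so obtained.
A curve is recorded by its class (see~\S\ref{ss:notation}), with its geometric genus as a subscript when this is positive.
A sum means construction~(R), an asterisk means~(S), and $\sqcup$ means that a disjoint union is blown up.
The symbol $\Gamma_1\bowtie\Gamma_2$ stands for $\Bl_{\Gamma_1}(Z)\times_Z\Bl_{\Gamma_2}(Z)$, where the $\Gamma_i$ are smooth and meet transversally at one point.
This is construction~(R) for the total transform of $\Gamma_2$ in $\Bl_{\Gamma_1}(Z)$.

{\small
\begin{longtable}{c|p{0.84\textwidth}}
\caption{Nonfactorial threefolds without a plane through the node}\label{table:ordinary}\\
type&families\\\hline\endfirsthead
type&families\\\hline\endhead
2-7&$Q^\s$: intersection of two quadrics\\
2-12&$\PP^3$: $6_3^*$\\
2-13&$Q^\s$: $(2,4)_2$ [30]; \ $(3,3)_2$ [36]\\
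2-14&$\rY_5^\s$: intersection of two hyperplanes\\
2-16&$\rY_4$: $1+1$\\
2-17&$\PP^3$: $1+4_1$ [36]; \ $5_1^*$ [34]\\
2-20&$\rY_5$: $1+2$ [44]; \quad $\rY_5^\s$: $(2,1)$ [46]; \ $(1,2)$ [40]\\
2-21&$Q$: $1+3$ [44]; \ $4^*$ [32]; \quad $Q^\s$: $(1,3)$ [36]; \ $(2,2)$ [42]\\
2-22&$\PP^3$: $1+3$ [38]; \ $2+2$ [36]; \ $4^*$ [32]\\
2-23&$Q^\s$: $(2,2)_1$\\
2-24&$1$-nodal divisors of bidegree $(1,2)$ in $\PP^2\times\PP^2$ [34]\\
2-26&$Q$: $1+2$ [32]; \quad $Q^\s$: $(1,2)$ [30]\\
2-27&$\PP^3$: $1+2$ [26]\\
2-29&$Q$: $1+1$ [24]; \quad $Q^\s$: $(1,1)$ [24]\\
2-30&$\PP^3$: $1+1$\\
2-31&$Q^\s$: $(0,1)$\\
2-32&$W^\s$ itself\\\hline
3-4&smooth threefold of type 2-18: reducible fiber of its conic bundle\\
3-5&$\PP^1\times\PP^2$: $(1,0)+(4,2)$\\
3-6&$\PP^3$: $1\bowtie4_1$\\
3-7&$W^\s$: intersection of two hyperplanes [48]\\
3-8&$\PP^1\times\PP^2$: $(1,0)+(3,2)$ [55]; \ $(2,1)+(2,1)$ [51]\\
3-10&$Q$: $2\bowtie2$ [56]; \ $2\sqcup(1+1)$ [60]; \quad $Q^\s$: $(1,1)\sqcup(1,1)$ [60]\\
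3-12&$\PP^1\times\PP^2$: $(1,0)+(2,2)$ [55]; \ $(1,1)+(2,1)$ [52]\\
3-13&$W$: $(1,1)+(1,1)$ [60]; \ $(0,1)+(2,1)$ [52]; \quad $W^\s$: $(2;0,0)$ [48]\\
3-15&$\PP^1\times\PP^2$: $(1,0)+(1,2)$ [47]; \ $(0,1)+(2,1)$ [43]; \ $(1,1)+(1,1)$ [51]\\
3-16&$W$: $(0,1)+(1,1)$ [43]; \quad $W^\s$: $(2;1,0)$ [40]\\
3-17&$\PP^1\times\PP^2$: $(0,1)+(1,1)$ [40]\\
3-18&$\PP^3$: $1\bowtie2$ [35]; \ $1\sqcup(1+1)$ [39]\\
3-19&$\rY_7$: $1+1$ [36]\\
3-20&$W$: $(1,0)+(0,1)$ [35]; \quad $W^\s$: $(1;0,0)$ [36]; \ $(2;1,1)$ [32]\\
3-21&$\PP^1\times\PP^2$: $(1,0)+(1,1)$\\
3-22&$\PP^1\times\PP^2$: $(0,1)+(0,1)$\\
3-23&$\rY_7$: $\lambda+1$\\
3-24&$\PP^1\times\PP^2$: $(1,0)+(0,1)$ [28]\\
3-25&$\PP^3$: $1\bowtie1$\\\hline
4-3&$(\PP^1)^3$: $(1,0,0)+(1,1,1)$ [68]; \ $(1,1,0)+(1,0,1)$ [60]\\
4-4&$\rY_7$: $\lambda\bowtie2$ [50]; \ $\lambda\sqcup(1+1)$ [60]\\
4-5&$\PP^1\times\FF_1$: $(1,0)+(1,l)$\\
4-6&$(\PP^1)^3$: $(1,0,0)+(0,1,1)$\\
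4-7&$\PP^1\times\FF_1$: $(1,0)+(0,l)$ [48]; \ $(0,e)+(1,f)$ [42]\\
4-8&$(\PP^1)^3$: $(0,1,0)+(0,0,1)$\\
4-9&$\PP^1\times\FF_1$: $(0,e)+(0,f)$\\
4-13&$(\PP^1)^3$: $(1,0,0)+(2,1,1)$\\\hline
5-1&blowup of two points in $\PP^3$: $\lambda\sqcup(1+1)$
\end{longtable}
}

\subsection{The factorial case}

Factorial threefolds stay close to the smooth ones, as one expects from~\cite{Cu88}.
The induction that proves Theorem~\ref{thm:ordinary} also counts their families.

\begin{theorem}\label{thm:factorial}
The factorial $1$-nodal Fano threefolds with $\rho(X)\ge2$ form $37$ families, one for each entry of the following lists:
\begin{enumerate}
\item the divisors and double covers of Proposition~\textup{\ref{prop:base}}, of types \textup{2-2, 2-6, 2-8, 2-18, 3-1, 3-2};
\item construction \textup{(N)} with $Z$ factorial, of types \textup{2-1, 2-3, 2-5, 2-10, 2-11, 2-16, 3-4};
\item construction \textup{(I)}, of types \textup{2-}$m$ with $m\in\{1,3,4,5,7,9,10,12,13,14,15,17,19,23,25,28\}$, \textup{3-}$m$ with $m\in\{3,6,7,9,11,14\}$, \textup{4-1} and \textup{4-2}.
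\end{enumerate}
The type of $Z$ and the class of $\Gamma$ are given in Section~\textup{\ref{sec:class}}.
\end{theorem}

\subsection{Outline of the proofs}

A plane through the node becomes a surface $\FF_1$ on a small resolution.
In Section~\ref{sec:plane} we reduce this situation, with one exception, to a log Fano threefold with boundary $\FF_1$.
Log Fano threefolds were classified by Maeda~\cite{Ma86}.
We rederive the few we need by the same method, from an extremal ray that is positive on the boundary.
The exception is the threefold of type~3-1, which appears as a discarded case in~\cite[\S4.3]{KP}.

If there is no such plane, each contraction of the smoothing specializes to $X$.
This use of the four-dimensional total space is taken from Prokhorov, see \cite[\S6]{P13} and \cite[\S4]{P16}.
In Section~\ref{sec:first} we show that a blowup of a curve can specialize only to (N), (I), (R) or~(S).
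The last of these corresponds to the quadric fiber in the classification of Andreatta and Wi\'sniewski~\cite{AW98}.
In Section~\ref{sec:class} we apply this to one chosen contraction of each Mori--Mukai type.
The families are told apart by the analog for $\Cl(X)$ of the discriminant used in \cite{MM86,Ga}.

\subsection{Notation and conventions}\label{ss:notation}

We put $H=-K_X$ and omit pullbacks from the notation.
Projective bundles parametrize quotients.
We write $Q\subset\PP^4$ for the smooth quadric, $\rY_d$ with $d\le5$ for a smooth del Pezzo threefold of degree $d$, $W\subset\PP^2\times\PP^2$ for the smooth divisor of bidegree $(1,1)$, and $\rY_7$ for the blowup of a point in $\PP^3$.
The ample generator of a Picard group of rank one is~$h$, and a superscript $\s$ denotes the $1$-nodal degeneration.

By \cite[Theorem~1.6, Propositions~3.8 and~3.9]{KP}, $\PP^3$ has no such degeneration, $Q^\s$ is the quadric cone, and $\rY_d^\s$ is a factorial weighted complete intersection for $d\le4$.
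On $\rY_5^\s$ we have $h=A_1+A_2$, where $A_1$ defines a $\PP^1$-bundle over $\PP^2$ on one small resolution and $A_2$ a quadric fibration on the other.
The blowup of two points $p_1,p_2\in\PP^3$ is a small resolution of~$W^\s$.

Curve classes are written as follows.
\begin{itemize}[wide]
\item On $\PP^3$, $Q$, $\rY_d$ we give the degree, and on $W$ and products of projective spaces the multidegree.
On $\PP^1\times T$ we give the degree over $\PP^1$ and the image class in $T$.
\item On $Q^\s$ we give the degrees of the two pencils of planes, and on $\rY_5^\s$ those of $A_1,A_2$.
\item On $W^\s$ the symbol $(d;m_1,m_2)$ is a curve of degree $d$ in $\PP^3$ with multiplicity $m_i$ at~$p_i$.
\item On the blowup of one or two points in $\PP^3$, $\lambda$ is a line through these points, and a number is the degree of a curve that misses them.
\end{itemize}

\section{Preliminaries}

\subsection{Smoothings}\label{ss:smoothing}

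Deformations of a nodal Fano threefold are unobstructed and induce all deformations of the nodes~\cite{Fr86,Na97}.
So a $1$-nodal Fano threefold $X$ is the central fiber of a projective family $\cX$ over a smooth curve, with $\cX$ smooth and all other fibers $X_t$ smooth Fano threefolds.
The type of $X_t$ depends only on the family of $X$.
We shrink the base, or replace it by an \'etale neighborhood, whenever needed.

By~\cite{JR11} we may identify $\Pic(X)$ and $\Pic(X_t)$, compatibly with canonical classes and intersection numbers.
By \cite[Proposition~2.9]{KP}, $h^{1,2}(X_t)-h^{1,2}(\Bl_{x_0}X)$ equals $1$ if $X$ is factorial and $0$ otherwise.
In the second case $\Cl(X)$ has rank $\rho(X)+1$ and both small resolutions are projective.

A nef divisor $D$ on $X$ is semiample and has no higher cohomology.
Hence $D$ is nef on $X_t$ and $h^0(X,D)=h^0(X_t,D)$.
Moreover, the contraction of $\cX$ defined by $D$ restricts on each fiber to the contraction defined by $D$.

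We call $X$ {\sf ordinary} if $\Nef(X)=\Nef(X_t)$.
Then every contraction $X_t\to Z_t$ has a {\sf limit} $X\to Z$.
If $Z_t$ is a projective space or a quadric then so is $Z$, because degree and $\Delta$-genus are preserved~\cite{Fu90}.
The descriptions of the smooth threefolds $X_t$ are taken from \cite{MM81,MM86}.

\subsection{Extremal contractions}

We use the following results.

\begin{theorem}\label{thm:cited}
Let $\varphi\colon U\to U'$ be a $K$-negative extremal contraction.
\begin{enumerate}
\item\label{it:mori} \textup{\cite{Mo82}} Let $U$ be a smooth threefold.
If $\varphi$ is birational, it is the blowup of a smooth curve in a smooth threefold, or of a point.
This point is smooth, a node or a cusp, or of type $\frac12(1,1,1)$, and the discrepancy is $2$, $1$, $\frac12$, respectively.
If $\dim U'=2$ then $U'$ is smooth and $\varphi$ is a conic bundle.
If $\dim U'>0$ and all contracted curves have anticanonical degree at least~$2$, then $\varphi$ is the blowup of a smooth point, a $\PP^1$-bundle, a $\PP^2$-bundle, or a quadric fibration.
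\item\label{it:cutkosky} \textup{\cite{Cu88}} If $U$ is a factorial terminal threefold and $\varphi$ contracts a divisor onto a curve~$\Gamma$, then $U'$ is smooth along $\Gamma$, the singularities of $\Gamma$ are planar, and $U=\Bl_\Gamma(U')$.
\item\label{it:ando} \textup{\cite{An85,AW98}} If $U$ is smooth and $\varphi$ is birational with fibers of dimension at most $1$, then $U'$ is smooth and $\varphi$ is the blowup of a smooth subvariety of codimension $2$.
\item\label{it:kawamata} \textup{\cite{Ka89}} If $U$ is a smooth fourfold and $\varphi$ is small, then the exceptional locus is a disjoint union of copies of $\PP^2$ with normal bundle $\cO(-1)^{\oplus2}$.
\end{enumerate}
\end{theorem}

Two elementary remarks will be used repeatedly.
First, a smooth surface through a node is locally $\{x=z=0\}\subset\{xy=zw\}$, so it is not $\QQ$-Cartier.
Second, a finite birational morphism from a normal variety onto a divisor in a smooth variety is an isomorphism if it pulls the dualizing sheaf back to the dualizing sheaf. Indeed, its conductor is then trivial.

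\subsection{The discriminant}\label{ss:delta}

For $D,D'\in\Cl(X)$ put $(D,D')=D\cdot D'\cdot H$, computed on a small resolution if $X$ is nonfactorial.
Let $\delta(X)$ be the absolute value of the determinant of this form.
Blowing up the nodes in a family of $1$-nodal Fano threefolds gives a smooth family.
So factoriality and $\delta$ are constant in families.

Blowing up a smooth curve $\Gamma$ of genus $g$ adds a generator $E$ with $(E,E)=2g-2$ and $(D,E)=D\cdot\Gamma$.
Blowing up a smooth point adds an orthogonal generator of square $-2$.
Consequently, if smooth curves $\Gamma_i\subset Z$ of genera $g_i$ meet transversally, then
\begin{equation}\label{eq:delta}
\delta\big(\Bl_{\cup\Gamma_i}Z\big)=\delta(Z)\,\big|\det\big(\langle\Gamma_i,\Gamma_j\rangle-n_{ij}\big)\big|,
\qquad n_{ii}=2g_i-2,\quad n_{ij}=|\Gamma_i\cap\Gamma_j|.
\end{equation}
Here $\langle\ ,\ \rangle$ is the dual form on curve classes:
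\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
Z&\PP^3,\ Q,\ \rY_5&Q^\s&\rY_5^\s&W&\PP^1\times T\\\hline
\delta(Z)&4,\ 6,\ 10&9&16&12&2^{\rho(T)-1}K_T^2\\
\Gamma&d&(a,b)&(a,b)&(a,b)&(a,c)\\
\langle\Gamma,\Gamma\rangle&\frac{d^2}{\delta(Z)}&\frac{2ab}3&\frac{4ab-b^2}8&\frac{4ab-a^2-b^2}6&\frac{c^2}2-\frac{(2a+K_T\cdot c)^2}{2K_T^2}
\end{array}
\]
Blowing up a point doubles $\delta(Z)$ and adds $-m^2/2$ to $\langle\Gamma,\Gamma\rangle$, where $m$ is the multiplicity of $\Gamma$ there.
For (S) and for $\bowtie$, one blows up the special point first.

This gives all bracketed numbers in the two tables except that of the divisor of bidegree $(1,2)$.
That divisor contains a surface $\PP^2\times\{\mathrm{pt}\}$ through the node. Together with the two hyperplane classes it forms a basis with Gram matrix
$\left(\begin{smallmatrix}-2&2&0\\2&2&5\\0&5&2\end{smallmatrix}\right)$, so $\delta=34$.

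The type of a smooth Fano threefold is determined by $\rho$, the degree, the index, $h^{1,2}$ and $\delta$, except that 2-33 and 2-34 are distinguished by their cubic forms; see \cite{MM86} and \cite[Table~1]{Ga}.

\subsection{A criterion for factoriality}

The following is a standard residue computation, cf.~\cite{Cl83} and \cite[Appendix~B]{KP}.

\begin{lemma}\label{lem:factorial}
Let a $1$-nodal Fano threefold $X$ be a divisor in a smooth quasiprojective fourfold $U$.
Assume that it moves in a pencil whose nearby members $X_t$ are smooth, projective, and miss $x_0$.
If $K_U+2X$ has a section $\sigma$ with $\sigma(x_0)\ne0$, then $X$ is factorial.
\end{lemma}

\begin{proof}
By~\cite{Cl83} it is enough to show that the vanishing cycle is nonzero in $H_3(X_t,\QQ)$.
Let $q_0=tq_1$ be the equation of $X_t$, and choose coordinates at $x_0$ with $q_0/q_1=\sum z_i^2$.
The closed form $\sigma/(q_0-tq_1)^2$ on $U\setminus X_t$ is locally $u\,dz/(\sum z_i^2-t)^2$ with $u(0)\ne0$.
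The integral of $u\,dz/(\sum z_i^2-t)$ over the tube around the vanishing cycle is $c\,u(0)t+O(t^2)$ with $c\ne0$.
Differentiating in $t$, we see that our form has a nonzero period on this tube.
\end{proof}

\section{Threefolds with a plane through the node}\label{sec:plane}

Let $x_0\in\Pi\subset X$ be a plane. Then $X$ is nonfactorial.
On one of its small resolutions $Y$, the strict transform $P$ of $\Pi$ is $\FF_1$ and $e\subset P$ is the flopping curve.
Put $A=H-P$. Adjunction gives
\begin{equation}\label{eq:P}
H|_P=l,\qquad P|_P=-2l+e,\qquad A|_P=3l-e,\qquad H^3=A^3+12.
\end{equation}

\subsection{Reduction to a log Fano pair}

\begin{proposition}\label{prop:reduction}
Either $Y$ is as in Theorem~\textup{\ref{thm:plane}\ref{it:cubic}}, or $Y=\Bl_B(V)$, where $V$ is a smooth projective threefold containing $P$, the curve $B\subset P$ is smooth, and $A=-K_V-P$ is ample on~$V$.
\end{proposition}

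\begin{proof}
Among all presentations $Y=\Bl_B(V)$ with $B\subset P\subset V$ smooth, including $B=\varnothing$, choose one with $\rho(V)$ minimal.
Let $G$ be the exceptional divisor.
For a curve $\gamma\not\subset P$ with strict transform $\tilde\gamma$ we have
\begin{equation}\label{eq:degree}
-K_V\cdot\gamma=H\cdot\tilde\gamma+G\cdot\tilde\gamma\ge1+G\cdot\tilde\gamma .
\end{equation}
The Mori cone of $V$ is the image of that of $Y$, so it is generated by finitely many curves.

Suppose that $A\cdot R\le0$ for an extremal ray $R$.
By~\eqref{eq:P} no curve of $R$ lies in $P$.
So $P\cdot R\ge-K_V\cdot R>0$ by~\eqref{eq:degree}.
A two-dimensional fiber of the contraction of $R$ would meet $P$ in a curve.
Hence this contraction is the blowup of a smooth curve or a conic bundle.

In the first case let $G'$ be the exceptional ruled surface. It misses $B$ by~\eqref{eq:degree}.
By~\eqref{eq:P} the divisor $P|_{G'}$ is negative on each of its components, so all of them are negative curves on~$G'$.
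A geometrically ruled surface has at most one negative curve, and this curve is a section $B'$.
Thus $P|_{G'}=aB'$ and $G'|_P=aB'$ for some $a\ge1$.
If $a\ge2$, the two surfaces are tangent along $B'$. Then $B'$ has the same self-intersection on both, so $B'=e$ and $-1=P\cdot e=-a$, which is absurd.
Therefore $a=1$ and $P$ maps isomorphically under the contraction. So $B$ can be replaced by $B\sqcup B'$, against the minimality of $\rho(V)$.

So we have a conic bundle $V\to T$, and $P\to T$ is finite of degree at least $2$.
Since $h^0(A)\ge h^0(H)-3=\frac12H^3>0$, the degree is $2$ and $A$ is a pullback from $T$.
As $T$ is smooth, the involution of $P$ has no isolated fixed point.
So it is induced by a reflection of $\PP^2$ centered at the blown-up point.
Thus $T=\FF_2$, its ruling $F$ pulls back to $f$, and its negative section $s$ pulls back to $2e$. Hence $A=s+3F$.

The class $A$ is free and $H^1(A)=0$, so $H$ is free.
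Pushing forward $0\to\cO(A)\to\cO(H)\to\cO_P(l)\to0$ to $\PP^1$ gives a split extension of $\cO\oplus\cO(1)$ by $\cO(1)\oplus\cO(3)$.
We get a morphism $Y\to\FF(0,1,1,3)$, which is finite because $H+F$ is ample.
The general fiber of $Y$ is a del Pezzo surface with $h^0(-K)=4$, so it is embedded as a cubic.
From $H^3=12$ the image has class $3M-3F$.
Its dualizing sheaf is $\cO(-M)$, so $Y$ is isomorphic to it.
\end{proof}

\subsection{The log Fano pairs}

\begin{proposition}\label{prop:pairs}
If $A$ is ample on $V$, then $Y$ is obtained from a row of Table~\textup{\ref{table:plane}}.
\end{proposition}

\begin{proof}
Let $N$ be the normal class of $P$ in $V$.
By~\eqref{eq:P}, and because $B$ is smooth,
\begin{equation}\label{eq:B}
B=N+2l-e,\qquad B\cdot e\ge-1 .
\end{equation}
Take an extremal ray that is positive on $P$.
Its curves have anticanonical degree at least~$2$.
If $\rho(V)=1$, then $V$ is $\PP^3$, $Q$ or $\rY_d$, and a del Pezzo surface of degree~$8$ in it is a quadric, not~$\FF_1$.
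This leaves the cases of Theorem~\ref{thm:cited}\ref{it:mori}.

\emph{Blowup of a point $p\in V'$.}
Here $A$ and $P$ have degree $1$ on the exceptional plane, which meets $P$ along $e$.
So $P$ maps onto $P'\cong\PP^2$, and $-K_{V'}-P'$ is ample.
Take an extremal ray of $V'$ that is positive on $P'$.
If it contains a curve of $P'$, then $\rho(V')=1$ and $V'=\PP^3$. This gives the row 2-27.
Otherwise it defines a $\PP^1$-bundle with section $P'$. The fiber through $p$ is then $A$-trivial on $V$, which is impossible.

\emph{$\PP^1$-bundle.} Here $P$ is birational to the base, so the base is $\PP^2$ or $\FF_1$.

If it is $\PP^2$, then $N=kl-e$ and $V=\PP(\cE)$ with $0\to\cO\to\cE\to I_x(k)\to0$ for a point~$x$.
The extension is nonsplit, and $\Ext^1(I_x(k),\cO)=H^1(I_x(k-3))^\vee$.
So $k\le2$ and $(V,P)$ is determined by $k$.
Since $B=(k+2)l-2e$ is effective, $k\ge0$.
The values $k=0,1,2$ give the rows 3-19, 2-24, 2-18.

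If the base is $\FF_1$, the pushforward of $\cO(A)$ is an ample bundle $\cE$ in a sequence
\[
0\longrightarrow\cO(5l-2e-B)\longrightarrow\cE\longrightarrow\cO(3l-e)\longrightarrow0 .
\]
It has degree at least $2$ on $e$ and on $f$. So $m=B\cdot e\in\{-1,0,1\}$ and $0\le b=B\cdot f\le3$.
The extension class lies in $H^1(\FF_1,2l-e-B)=H^1(\PP^2,I_x^{1-m}(2-b-m))$.

For $b\le2$ the smooth curve $B$ has class $0$, $l$, $2l$, $f$, $2l-e$, $3l-e$, $e$ or $l+e$.
In each case the group vanishes, and we get the split rows.

For $b=3$ the subbundle has degree $0$ on $f$, so the extension must be nonsplit on every ruling.
Its class is a section of the first direct image of $\cO(2l-e-B)$ on $\PP^1$. This is a line bundle with $h^0=1-m$.
A nowhere vanishing section exists only for $m=0$, and is then unique up to a scalar. This is the row 3-7.

\emph{Fibration over $\PP^1$.}
The fibers of $P\to\PP^1$ are lines or conics, so they are the rulings of~$\FF_1$.

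Suppose that they are lines in a $\PP^2$-bundle $\PP(\cE)$, normalized so that $M|_P=l$.
Then $0\to\cO(c)\to\cE\to\cO\oplus\cO(1)\to0$, $A=2M+F$, and $B=2l+(1-c)f$.
Ampleness of $A$ makes $\cE$ nef, and \eqref{eq:B} gives $c\le2$.
The values $c=-1,0,1$ give the rows 2-18, 2-25, 2-29.
For $c=2$ we have $V=\FF(0,1,2)$ and $B=e\sqcup l$.
Then $\Bl_e(V)$ is a $\PP^1$-bundle over~$\FF_1$, the exceptional divisor is a section, and $P$ is the preimage of the negative curve.
Contracting $P$ on $Y$ gives another $\PP^1$-bundle over $\FF_1$, in which the negative curve of this section is blown up. So $Y$ belongs to the split row 3-28.

Suppose that they are conics in a $\PP^2$-bundle. Then $V=\PP(\operatorname{Sym}^2(\cO\oplus\cO(1)))$, which is the row 3-3.

Finally, let $V$ be a quadric fibration and put $M=A-F$, so that $M|_P=2l$.
Then $V\subset\PP(\cE)$ with $0\to\cO(c)\to\cE\to\cO\oplus\cO(1)\oplus\cO(2)\to0$.
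The quadratic form is everywhere nondegenerate on the hyperplane that contains $P$, so $\cE$ splits orthogonally.
Thus $V=\{x_0x_2-x_1^2=g(s,t)x_3^2\}$ with $g$ squarefree of degree $2c-2$.
As $\rho(V)=2$, we have $c\ge2$. Since $B=3l+(1-c)f$, \eqref{eq:B} gives $c=2$. This is the row 3-10.
\end{proof}

\subsection{Existence and the nef cone}

\begin{proposition}\label{prop:plane-exist}
Each case of Theorem~\textup{\ref{thm:plane}} gives $1$-nodal Fano threefolds of the stated type with a plane through the node.
They are parametrized by an open subset of a linear system.
\end{proposition}

\begin{proof}
In each row of Table~\ref{table:plane} the class $A$ is ample on $V$, the relation~\eqref{eq:B} holds, and $|B|$ has smooth members.
On $Y=\Bl_B(V)$ the class $H=A+P$ is positive on every curve not in~$P$, and it restricts to $l$ on $P$.
So $e$ is the only $H$-trivial curve. Its normal bundle is $\cO(-1)^{\oplus2}$.
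Thus the anticanonical model is $1$-nodal. The image of $P$ is a plane since $H^1(A)=0$.

The smoothing has $\rho=\rho(Y)-1$, degree $A^3+12$, and $h^{1,2}=h^1(\cO_B)$.
These numbers determine the type in all but six rows.
In the rows 2-24, 3-17, 3-19, 3-24 the discriminant of $\Pic(X)=e^\perp\subset\Pic(Y)$ is $21$, $28$, $24$, $22$, which determines the type.
For $B=0$ the threefold $X$ has a contraction onto $\PP^2$, which excludes 2-33.
For $B=e$ it contains an anticanonical line, which excludes 3-27.

A member $Y$ of $|3M-3F|$ on $\FF(0,1,1,3)$ has equation $c(x_1,x_2)+x_3q=0$. Here $c$ is a cubic with constant coefficients, and the coefficient of $x_0^2$ in $q$ is constant.
The base locus is the curve $x_1=x_2=x_3=0$, which is the only $M$-trivial curve.
The member is smooth along it exactly when that coefficient is nonzero, and then its normal bundle is $\cO(-1)^{\oplus2}$.
So smooth members exist. They give $1$-nodal threefolds of degree $12$, in which $x_3=0$ is a union of planes.
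For general $c$ there are three such planes, so $\rho(Y)\ge4$.
A plane in a fiber of $Y$ would pass through the point $(1:0:0:0)$. It would then equal the tangent plane $x_3=0$, which is impossible.
So all fibers are irreducible and $\rho(Y)\le8$. The only type of degree $12$ with $3\le\rho\le7$ is~3-1.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
A $1$-nodal Fano threefold is ordinary if and only if it has no plane through the node.
\end{proposition}

\begin{proof}
If $X$ is not ordinary, some extremal ray of $X$ has a supporting divisor that is ample on~$X_t$.
This divisor defines a small contraction of $\cX$ with exceptional locus in~$X$.
Compactify away from $X$ and apply Theorem~\ref{thm:cited}\ref{it:kawamata}. We find a plane $\Pi\subset X$ with conormal bundle $\cO(1)^{\oplus2}$ in $\cX$.
The section $dt$ of this bundle has a zero, so $x_0\in\Pi$.

Conversely, let $\Pi$ be a plane through $x_0$. We may take $(Y,P)$ as in Theorem~\ref{thm:plane}.
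In every case there is a nef class $F$ on $Y$ with $F|_P=f$.
It is the fiber over $\PP^1$, except that it is the class of $P\subset V$ in the rows 2-24 and 2-27, and $h$ in the row 3-19.
Then $D=H+P+F$ is trivial on $P$ and positive on all curves not in $P$. So it defines a birational contraction of $X$ with exceptional locus~$\Pi$.
If $X$ were ordinary, $D$ would contract a divisor on $X_t$.
Its limit would be a Cartier divisor supported on $\Pi$, which is impossible.
\end{proof}

\section{Ordinary threefolds: first results}\label{sec:first}

\subsection{Limits of blowups}

All four constructions give $1$-nodal threefolds.
For (I) and~(R), the blowup of $\{z=g(x,y)=0\}$ has the singularity $zu=g(x,y)$.
In (S) the contracted curve is $K$-trivial. It is also a $(-1)$-curve on the strict transform of a smooth surface germ containing~$\Gamma$. So its normal bundle is $\cO(-1)^{\oplus2}$.

Counting exceptional divisors shows that (I) is factorial, that (R) and (S) are not, and that (N) is factorial exactly when $Z$ is.
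We always put $E=K_X-K_Z$. Thus $E=E_{\widetilde\Gamma}+2E_p$ in case~(S), and $-E$ is ample over $Z$ in all cases.

\begin{proposition}\label{prop:limit}
Let $X$ be ordinary. Let $X_t\to Z_t$ be the blowup of a smooth connected curve $\Gamma_t$ of genus $g$ in a smooth Fano threefold.
Then its limit $\varphi\colon X\to Z$ is one of \textup{(N), (I), (R), (S)}.
Here $Z$ is a smooth or ordinary $1$-nodal Fano threefold of the type of $Z_t$, and $\Gamma$ has the class of $\Gamma_t$.
The arithmetic genus of $\Gamma$ is $g+1$ in case \textup{(S)} and $g$ otherwise.
\end{proposition}

\begin{proof}
Suppose that all fibers of $\varphi$ have dimension at most $1$.
By Theorem~\ref{thm:cited}\ref{it:ando}, $\cX$ is the blowup of a smooth surface in a smooth fourfold $\cZ$.
The central fiber $\Gamma$ of this surface is a flat limit of $\Gamma_t$ with planar singularities.
If $Z$ were singular at a point of $\Gamma$, then $X$ would be singular along the fiber over that point.
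So $Z$ is smooth along $\Gamma$ and $X=\Bl_\Gamma(Z)$.
The local equation above shows that we are in case (N), (I) or~(R).

Now let a fiber contain a surface $F$. There is also an exceptional divisor $G$ dominating a curve~$\Gamma$, because $H\cdot E\cdot D>0$ for $D$ ample on~$Z$.
If $F$ were $\QQ$-Cartier, it would be trivial on the general fiber of $G$. It would then be $\varphi$-trivial, against the negativity lemma.
So $X$ is nonfactorial. Comparing ranks of class groups shows that $F$ and $G$ are the only exceptional divisors.

Take the small resolution $X_1$ whose flopping curve $C$ has $F\cdot C>0$.
The second extremal ray of $X_1$ over $Z$ is $K$-negative and negative on $F$. Let $X_1\to Z_1$ be its contraction.
Then $Z_1\to Z$ is a $K$-negative extremal contraction with fibers of dimension at most~$1$.

Suppose that $F$ maps onto a curve. Then $Z_1$ is smooth and $X_1$ is the blowup of a fiber of a smooth blowup $Z_1\to Z$.
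Such a threefold has no $K$-trivial curve over $Z$, a contradiction.
So $F$ maps to a point.
The image of $C$ is a component of a fiber of $Z_1\to Z$. It is smooth because the first direct image of $\cO_{Z_1}$ vanishes. Therefore $F\cdot C=1$.

If the point were of type $\frac12(1,1,1)$, then $F$ would give a plane through $x_0$, against Proposition~\ref{prop:dichotomy}.
So $Z_1$ is Gorenstein and factorial, and $Z_1=\Bl_\Gamma(Z)$ by Theorem~\ref{thm:cited}\ref{it:cutkosky}.
Now $-K_{Z_1}\cdot C=1$, so the discrepancy of $F$ is $1$ and the only singularity of $Z_1$ is a node or a cusp.
Therefore $Z$ is smooth and $\Gamma$ has a single node or cusp $p$.
In the chart $zu=g(x,y)$ the divisor $F$ maps birationally onto $E_p$.
So $X$ and the threefold of construction (S) have the same exceptional divisors over $Z$.
Both are relative anticanonical models, so they coincide.
The class and genus of $\Gamma$ are read off from the numbers $H\cdot E\cdot D$ and $H\cdot E^2$.

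In all cases $\Nef(Z)$ and $\Nef(Z_t)$ are the same face of $\Nef(X)$. This gives the assertion about~$Z$.
\end{proof}

Conversely, suppose that a Fano threefold is built from $(Z,\Gamma)$ with these numerical data.
Then its smoothing has the same Picard lattice, cubic form, canonical class and $h^{1,2}$ as $\Bl_{\Gamma_t}(Z_t)$, so it has the same type.

\begin{lemma}\label{lem:secant}
Let $X$ be a Fano threefold given by one of the four constructions. Let $A,D\in\Pic(Z)$ be such that $A-E$ and $D$ are nef.
\begin{enumerate}
\item\label{it:secant} A smooth curve $\gamma\not\subset\Gamma$ meets $\Gamma$ in a scheme of length at most $A\cdot\gamma$ and less than $-K_Z\cdot\gamma$.
\item\label{it:surface} The components of $\Gamma$ lying on an irreducible surface $T$ have total $D$-degree at most $A\cdot D\cdot T$.
\item\label{it:noS} Case \textup{(S)} does not occur if each point of $Z$ lies on a smooth curve of anticanonical degree at most $2$.
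\end{enumerate}
\end{lemma}

\begin{proof}
The number $E\cdot\tilde\gamma$ is at least the length of $\gamma\cap\Gamma$, and it is at least $2$ if $p\in\gamma$ in case~(S).
This proves \ref{it:secant} and~\ref{it:noS}.
Part~\ref{it:surface} follows from $(A-E)\cdot D\cdot\widetilde T\ge0$.
\end{proof}

\begin{lemma}\label{lem:ample}
A threefold $X$ given by one of the four constructions is Fano in each of the following cases:
\begin{enumerate}
\item\label{it:nef} $A-E$ is nef for some $A\in\Pic(Z)$ with $-K_Z-A$ ample;
\item\label{it:onS} the construction is \textup{(I)} or \textup{(R)}, the curve $\Gamma$ is a Cartier divisor on a surface $S\subset Z$, and both $-K_Z-S$ and $-K_Z|_S-\Gamma$ are ample.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{it:nef} follows from $H=(-K_Z-A)+(A-E)$.
In \ref{it:onS} we have $H=(-K_Z-S)+\widetilde S$, where $\widetilde S\cong S$ and $H|_{\widetilde S}=-K_Z|_S-\Gamma$.
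So $H$ is big and positive on all curves. It is ample by the base point free theorem.
\end{proof}

\subsection{The start of the induction}

For products and for type 2-24, compare \cite[\S4]{P16}.

\begin{proposition}\label{prop:base}
Let $X$ be an ordinary $1$-nodal Fano threefold.
\begin{enumerate}
\item\label{it:none} The smoothing $X_t$ is not a product of $\PP^1$ and a surface. It is not of type \textup{2-35, 2-36} or \textup{3-31}.
\item\label{it:divisor} If the type is \textup{2-32} or \textup{2-24}, then $X$ is a nonfactorial divisor of bidegree $(1,1)$ or $(1,2)$ in $\PP^2\times\PP^2$.
\item\label{it:cover} If the type is \textup{2-2, 2-18, 3-1} or \textup{2-8}, then $X$ is a double cover of $\PP^1\times\PP^2$, $\PP^1\times\PP^2$, $(\PP^1)^3$ or~$\rY_7$, respectively.
If it is \textup{2-6}, then $X$ is a divisor of bidegree $(2,2)$ in $\PP^2\times\PP^2$ or a double cover of~$W$.
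If it is \textup{3-2}, then $X\in|2M+H_1|$ on $\PP_{\PP^1\times\PP^1}(\cO^{\oplus2}\oplus\cO(H_1+H_2))$, where $H_1,H_2$ are the rulings.
In these six types $X$ is factorial.
\end{enumerate}
Each case of \ref{it:divisor} and \ref{it:cover} has a nonempty irreducible parameter space.
\end{proposition}

\begin{proof}
If $X_t=\PP^1\times T_t$, the limit $X\to\PP^1\times T$ is finite and birational, so it is an isomorphism. But a product with $\PP^1$ has no isolated singularity.

In the types 2-35, 2-36, 3-31, 2-8 and 3-2 we have a contraction $\pi\colon X\to T$ onto $\PP^2$ or $\PP^1\times\PP^1$.
There is also a divisor $\Sigma_t\subset X_t$, ample over $T$, which a nef class $\xi$ contracts to a point.
Its limit $\Sigma$ satisfies $\xi\cdot H\cdot\Sigma=0$, so $\xi$ is trivial on $\Sigma$.
The sum of $\xi$ and an ample class on $T$ is ample, so $\Sigma$ is finite over $T$.
Hence $\pi$ has no two-dimensional fiber, and it is flat.
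In the first three types its fibers have $\Sigma$-degree $1$, so $X$ would be smooth. This proves~\ref{it:none}.

In type 2-8 we have $\xi=\Sigma+h$, where $h$ is the line class of $T$.
Since $H^1(h)=0$, the class $\xi$ is free. So $\xi$ and $h$ define a finite map of degree $2$ onto $\rY_7\subset\PP^3\times\PP^2$.
In the types 2-2, 2-18 and 3-1 the double cover is the product of the limit contractions.

In the types 2-32, 2-24 and 2-6 the same product is a finite map to $\PP^2\times\PP^2$.
If it is birational onto its image, it is an embedding by adjunction.
Otherwise the type is 2-6 and we have a double cover $\psi$ of $W$ or $W^\s$.
Write $\psi_*\cO_X=\cO\oplus\cL^\vee$ with $\cL$ reflexive.
Duality gives $\cO(-1)\oplus\cL^\vee(-1)\cong\cO(-2)\oplus\cL(-2)$, so $\cL\cong\cO(1)$.
Such a cover of $W^\s$ has over the node either two nodes or a point that is not a node. So the image is $W$.
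The types 2-32 and 2-24 are nonfactorial because $h^{1,2}(X_t)=0$.

In type 3-2 we have $H=M+H_2$ and $\Sigma=M-H_1-H_2$, and $\pi$ is a flat conic bundle.
The equation of $\Sigma$ gives a subbundle $\cO(1,1)\subset\pi_*\cO(M)$ with quotient $\cE$ of rank $2$.
The class $H+\Sigma$ is nef and big, so $\Sigma$, $\Sigma+H_1$, $\Sigma+H_2$ have no higher cohomology. As on $X_t$, they have $1$, $2$, $2$ sections.
Thus $\cE(-1,-1)$, $\cE(0,-1)$ and $\cE(-1,0)$ are acyclic. The full exceptional collection of line bundles on $\PP^1\times\PP^1$ then shows that $\cE\cong\cO^{\oplus2}$.
The extension splits, and adjunction gives the class of~$X$.
Further, $\Sigma=\Theta\times\PP^1$ for a curve $\Theta$ with $H\cdot\Theta=M\cdot\Theta=1$.
So $\Theta\cong\PP^1$, the Cartier divisor $\Sigma$ is smooth, and $x_0\notin\Sigma$.

Now apply Lemma~\ref{lem:factorial}.
In type 3-2 we have $K_U+2X=\Sigma+2H_1$.
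For a divisor of bidegree $(2,2)$ this class has bidegree $(1,1)$.
For a double cover of $Z$ branched in $|2L|$, take $U$ to be the total space of $L$. Then $K_U+2X=K_Z+3L$, which is free in all five cases.

Finally, singularity at a given point is a linear condition of constant rank on the divisor or on the branch divisor. By Bertini's theorem a general solution is $1$-nodal.
For type 2-6 we treat both cases together, as sections of the cone over $\PP^2\times\PP^2$ by a hyperplane transverse at $x_0$ and a quadric.
\end{proof}

\section{Classification of ordinary threefolds}\label{sec:class}

Let $X$ be ordinary. For each type with $\rho\ge2$ not covered by Proposition~\ref{prop:base}, we choose a presentation $X_t=\Bl_{\Gamma_t}(Z_t)$ and apply Proposition~\ref{prop:limit}.
Case (I) requires $g\ge1$. Case (N) requires that $Z_t$ have an ordinary $1$-nodal degeneration.

In each subsection we list the possible pairs $(Z,\Gamma)$.
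We then check that each possibility has an irreducible parameter space and gives at least one Fano threefold.
Rational curves of a given class through a given point of a rational homogeneous variety form an irreducible family~\cite{Th98}. We use this without further mention.

\subsection{Base curves of pencils}

In the following types $\Gamma_t$ is the intersection of two members of $|A|$, and $-K_Z-A$ is ample:
\[
\begin{array}{l|l||l|l}
\text{type}&(Z_t,A)&\text{type}&(Z_t,A)\\\hline
\text{2-1, 2-3, 2-5, 2-10, 2-14}&(\rY_d,h),\ 1\le d\le5&\text{3-3}&(\PP^1\times\PP^2,(1,2))\\
\text{2-4, 2-25}&(\PP^3,3h),\ (\PP^3,2h)&\text{2-29}&(Q,h)\\
\text{2-7}&(Q,2h)&\text{3-4}&(\text{2-18},\cO_{\PP^2}(1))\\
\text{3-7, 3-11, 4-1}&W,\ \rY_7,\ (\PP^1)^3;\ A=-\frac12K&\text{3-10}&(\text{2-29},\cO_Q(1))
\end{array}
\]
The pencil $|A-E|$ is free and $X\to Z\times\PP^1$ is finite.
So (S) does not occur, and $\Gamma$ is again the intersection of two members of $|A|$.
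Conversely, every such pair gives a Fano threefold by Lemma~\ref{lem:ample}\ref{it:nef}.

Leave aside the types 2-29, 3-4 and 3-10.
Then $\omega_\Gamma=(K_Z+2A)|_\Gamma$ is free.
A separating node is a base point of $\omega_\Gamma$, so (R) is impossible.
Case (N) occurs exactly for $Z=\rY_d^\s$, $Q^\s$ or $W^\s$, and the pencil is then any one with smooth base curve missing the node.
Case (I) occurs in all twelve types.
If $Z$ is not $\rY_d$ with $d\le4$, then $A$ is very ample. The pencil is spanned by a member singular at some point and a member through that point, so the parameter space is irreducible.
If $Z=\rY_d$ with $d\le4$, choose a $1$-nodal complete intersection $\Gamma$ in a fixed weighted projective subspace and extend its equations.

In the three remaining types $g=0$.
For 2-29 we get a reducible conic on $Q$ or a smooth plane section of $Q^\s$.
For 3-4 we get a smooth fiber on a factorial $Z$, or a reducible fiber on a smooth~$Z$.
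In the latter case the branch divisor is tangent to a line $\PP^1\times\{\mathrm{pt}\}$. This is a linear condition once the point of tangency is fixed.

For 3-10 write $Z=\Bl_{\Gamma_1}(Q')$, where $Q'$ is a quadric, and let $E_1$ be the exceptional divisor.
In case (N) the curve $\Gamma$ contains no fiber of $E_1$, so it misses $E_1$. We get $(1+1)\sqcup2$ or $(1,1)\sqcup(1,1)$.
In case (R) the class $K_Z+2h=E_1-h$ has degree $-1$ on both components of $\Gamma$.
So they are two lines missing $E_1$, or a fiber of $E_1$ and a conic meeting $\Gamma_1$ once.
We get $2\sqcup(1+1)$ again, or $2\bowtie2$.

\subsection{Curves on $\PP^3$ and on a quadric}

Let $(d,g)$ be the degree and genus of $\Gamma_t$. The class $A-E$ is nef in the following cases:
\[
\begin{array}{c|l}
(\PP^3,3h)&\text{2-9: }(7,5),\ \text{2-12: }(6,3),\ \text{2-15: }(6,4),\ \text{2-17: }(5,1),\\
&\text{2-19: }(5,2),\ \text{2-22: }(4,0),\ \text{2-28: }(3,1)\\
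(\PP^3,2h)&\text{2-27: }(3,0),\ \text{2-30: }(2,0),\ \text{2-33: }(1,0)\\
(Q,2h)&\text{2-13: }(6,2),\ \text{2-21: }(4,0),\ \text{2-23: }(4,1),\ \text{2-26: }(3,0),\ \text{2-31: }(1,0)
\end{array}
\]

\emph{The list for $\PP^3$.}
By Lemma~\ref{lem:secant}\ref{it:surface} a plane component has degree at most~$3$.
So by Castelnuovo's bound a component of degree $1,\dots,6$ has arithmetic genus at most $0,0,1,1,2,4$.
In case (R) the genera of the components add up to $g$. This leaves $1+1$, $1+2$, $1+3$, $2+2$, $1+4_1$ and $2+3_1$.
In the last case the conic meets the plane of the cubic in a scheme of length~$2$. The line spanned by this scheme is $4$-secant to $\Gamma$, against Lemma~\ref{lem:secant}\ref{it:secant}.

In case (S) a septic of arithmetic genus $6$ would lie on a quadric, and a singular cubic would lie on a plane.
Both contradict Lemma~\ref{lem:secant}\ref{it:surface}.
The genus bound then leaves $6_3^*$, $5_1^*$ and $4^*$.

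\emph{The list for $Q$.}
Components in a hyperplane have degree at most $4$ by Lemma~\ref{lem:secant}\ref{it:surface}.
So arithmetic genus $1$, $2$, $3$ requires degree at least $4$, $6$, $7$.
This leaves $1+2$, $1+3$, $2+2$ and~$4^*$.

On $Q^\s$ a curve of class $(0,b)$ lies in a plane, so $b\le2$, and a curve of class $(1,b)$ is rational.
This leaves $(2,4)_2$, $(3,3)_2$, $(1,3)$, $(2,2)$, $(2,2)_1$, $(1,2)$ and $(0,1)$.

The case $2+2$ on $Q$ is redundant.
The two conics meet only once, so their planes are $x_1=x_2=0$ and $x_3=x_4=0$ in suitable coordinates.
The independent sections $x_1x_3$, $x_1x_4$, $x_2x_3$, $x_2x_4$ of $2h-E$ satisfy a quadratic relation of rank $4$.
So the limit of the second contraction of $X_t$ has target~$Q^\s$. That contraction is again the blowup of a rational quartic in a quadric.
Since $\delta(X)=42$, the center of its limit has class $(2,2)$.

\emph{Irreducibility.}
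In case (R) this is clear.
In cases (I) and (S) the abstract curves form an irreducible family.
The bundle $\cO_\Gamma(1)$ is nonspecial, with two exceptions: it is $\omega_\Gamma$ for a sextic of arithmetic genus $4$, and $\omega_\Gamma(-x)$ for a septic of arithmetic genus~$5$.
So the embeddings also form an irreducible family.
For $Z=Q$ the curve is projectively normal in its span, so the quadrics through it form a vector space of constant dimension.

A curve on $Q^\s$ other than a line is given by two free pencils $V_i\subset H^0(L_i)$ and one more section of $L_1\otimes L_2$.
Each $L_i$ is nonspecial or is the canonical bundle of a curve of genus~$2$. So these data are irreducible.

\emph{Existence.}
For general data on $Q^\s$ the map $V_1\otimes V_2\to H^0(L_1\otimes L_2)$ is injective, and its target has dimension at most $5$.
So $\Gamma$ is linearly normal of degree at least $2g+2$, and therefore cut out by quadrics. Lemma~\ref{lem:ample}\ref{it:nef} applies.

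For (S) take a $1$-nodal curve of bidegree $(3,3)$, $(2,3)$ or $(2,2)$ on a smooth quadric surface $S=\{q=0\}\subset Z$.
Consider the products of $q$ with linear forms vanishing at $p$, and the lifts, singular at $p$, of the members of $\Gamma+|A|_S-\Gamma|$.
They generate $\cO(A-E)$, so Lemma~\ref{lem:ample}\ref{it:nef} applies.

For (R) and (I) use Lemma~\ref{lem:ample}\ref{it:onS} with a smooth del Pezzo surface $S$, cubic in $\PP^3$ or quartic in $Q$.
In the standard basis of $\Pic(S)$ the reducible curves are
\[
e_1+(l-e_1-e_2),\quad e_1+(l-e_1),\quad(l-e_1-e_2)+l,\quad(l-e_1)+(l-e_2),\quad e_1+(3l-e_1-\dots-e_5).
\]
For (I) choose $S$ containing a general $\Gamma_t$.
The class of $\Gamma_t$ is the pullback of a very ample class on a del Pezzo surface $S'$ of degree at least $3$. A general tangent hyperplane section $\Gamma$ of $S'$ is $1$-nodal.
Since $g\ge1$, the class $K_{S'}+\Gamma$ is effective. It is nonnegative on $(-1)$-curves, so it is nef and therefore free.
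So the node is not separating.

\subsection{Curves on del Pezzo threefolds}

Here $A=-\frac12K_Z$ and $A-E$ is nef. Case (S) is excluded by Lemma~\ref{lem:secant}\ref{it:noS}.

\emph{Types 2-11 and 2-16: a line on $\rY_3$, a conic on $\rY_4$.}
We get case (N) with $Z$ factorial, and the case $1+1$ on $\rY_4$.
Since $Z$ contains no plane, $\Gamma$ is cut out by hyperplanes.
The curve and the node of $Z$, if there is one, form a configuration that is unique up to projective equivalence. It imposes linear conditions on the equations of~$Z$.

\emph{Type 2-20: a twisted cubic on $\rY_5$.}
Case (R) gives $1+2$.
On $\rY_5^\s$ the irreducible $A_1$-trivial curves are lines. The $A_2$-trivial ones lie on quadric surfaces, so they have degree at most $2$ by Lemma~\ref{lem:secant}\ref{it:surface}.
This leaves $(2,1)$ and $(1,2)$. Such curves are obtained by smoothing chains of free lines of classes $(1,0)$ and $(0,1)$.

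We claim that in all three cases $\Gamma=Z\cap\langle\Gamma\rangle$, so that Lemma~\ref{lem:ample}\ref{it:nef} applies.
The threefold $Z$ is an intersection of quadrics. Its only surfaces of degree at most $2$ are the members of $|A_2|$, and these do not contain $\Gamma$.
So otherwise $Z\cap\langle\Gamma\rangle$ is an intersection $\Gamma_4$ of two quadrics in $\PP^3$.
A general $\PP^4$ through it cuts $Z$ in a curve $\Gamma_4\cup L$ with trivial dualizing sheaf, where $L$ is a line.
The ideal of $\Gamma_4$ in this curve is $\omega_L=\cO_L(-2)$. It cannot be generated by a linear form, a contradiction.

For irreducibility in case (R), choose $\Gamma\subset\Gr(2,5)$ first and then $Z$.
In case (N), write the small resolution as $\PP_{\PP^2}(\cE)$ with $\cE$ globally generated and $c_1(\cE)=3$.
A parametrized curve is a map $u\colon\PP^1\to\PP^2$ of degree $1$ or $2$ together with a surjection $u^*\cE\to\cO(3)$.
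The kernel has degree $0$ or $3$, so $H^1(u^*\cE^\vee(3))=0$.
The data thus form an open subset of a vector bundle over an open set of maps~$u$.

\emph{Types 3-20, 3-16, 3-13: rational curves of bidegree $(1,1)$, $(1,2)$, $(2,2)$ on $W$.}
An irreducible curve on $W$ contracted by a projection is a line.
So up to symmetry, case (R) gives
\[
(1,0)+(0,1),\qquad(0,1)+(1,1),\qquad(1,1)+(1,1),\qquad(0,1)+(2,1).
\]
A curve $(d;m_1,m_2)$ on $W^\s$ has bidegree $(a,b)=(d-m_1,d-m_2)$.
Intersecting with the planes through $p_1,p_2$ gives $\max(a,b)\le d\le a+b$.
If $d=a+b$, the curve lies on a quadric surface in~$W^\s$, and then $a+b\le2$ by Lemma~\ref{lem:secant}\ref{it:surface}.
This leaves
\[
(1;0,0),\qquad(2;1,1),\qquad(2;1,0),\qquad(2;0,0),\qquad(3;1,1).
\]
These are irreducible families of lines, conics and twisted cubics.
In general position the union of the curve with $p_1,p_2$ is cut out by quadrics, so $A-E$ is free.

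On $W$ the conic $(1,0)+(0,1)$ is cut out by hyperplanes.
So is the curve $(1,1)+(1,1)$ cut on $W$ by the graph of an invertible matrix whose symmetric part has rank $2$.
For $(0,1)+(1,1)$ apply Lemma~\ref{lem:ample}\ref{it:onS} to the preimage of a line under the first projection.

Finally, let $X$ come from $(3;1,1)$.
The three quadrics $q_i$ through the twisted cubic have a syzygy $\sum\ell_iq_i=0$, where the $\ell_i$ are independent linear forms vanishing at $p_1$.
So $(\ell_i)$ and $(q_i)$ contract $X$ onto the smooth threefold $W$.
This is the limit of another of the three blowdowns $X_t\to W$.
Since $\delta(X)=52$, its center is $(0,1)+(2,1)$.
Thus that case exists, and $(3;1,1)$ is redundant.

\subsection{Curves on $\PP^1\times T$}

In the following types $\Gamma_t$ is rational of class $(a,c)$. In each row the types are listed for $a=0,1,2,\dots$
\[
\begin{array}{c|c|l}
T&c&\text{types}\\\hline
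\PP^2&2&\text{3-22, 3-17, 3-15, 3-12, 3-8, 3-5}\\
\PP^2&1&\text{3-26, 3-24, 3-21}\\
\PP^1\times\PP^1&(1,1)&\text{4-8, 4-6, 4-3, 4-13}\\
\FF_1&l&\text{4-9, 4-7, 4-5}\\
\FF_1&e&\text{4-11}
\end{array}
\]
Only (R) can occur.
Apply Lemma~\ref{lem:secant}\ref{it:secant} to the fibers $\PP^1\times\{\mathrm{pt}\}$. It shows that the components of $\Gamma$ other than fibers embed into $T$ and have distinct images.
So there are two possibilities:
\[
(1,0)+(a-1,c),\qquad\text{or}\qquad(a',c')+(a'',c'')\ \text{ with }c'+c''=c,\ \ c',c''\ne0 .
\]
In the second, Lemma~\ref{lem:secant}\ref{it:secant} for the curves $\{\mathrm{pt}\}\times c'$ and $\{\mathrm{pt}\}\times c''$ gives $a'<-K_T\cdot c'$ and $a''<-K_T\cdot c''$.
The case $(1,0)+(0,2)$ on $\PP^1\times\PP^2$ is not ordinary, because the fiber containing the conic becomes a plane through the node.
Up to symmetries of $(\PP^1)^3$, the remaining solutions are those in Table~\ref{table:ordinary}.

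Their parameter spaces are clearly irreducible.
Let $\bar\Gamma\subset T$ be the image of $\Gamma$ and put $S=\PP^1\times\bar\Gamma$.
The class $-K_T-c$ is ample in every row that has a solution.
The class $-K_Z|_S-\Gamma$ is ample by the inequalities above, or by $a<-K_T\cdot c$ in the first possibility.
So Lemma~\ref{lem:ample}\ref{it:onS} gives existence.

\subsection{The remaining types}

In all of these $Z$ is smooth, by Proposition~\ref{prop:base}\ref{it:none} or by a case already treated.

\emph{Types 3-29, 3-30, 4-12.}
The center is a rational curve of anticanonical degree $2$ on $\rY_7$, or of degree $1$ on the threefold 3-30.
Its class is indecomposable, and $Z$ is a $\PP^1$-bundle. So there is no ordinary $X$.

\emph{Type 3-23.}
The center is a conic through the blown-up point of $\rY_7$, so only (R) can occur.
If one component lay in the exceptional plane, the other would be an irreducible conic singular at that point.
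So $\Gamma=\lambda+1$. Lemma~\ref{lem:ample}\ref{it:onS} applies to the strict transform of its plane.

\emph{Types 3-9, 3-14, 3-19, 4-2.}
Here $Z=\PP_T(\cO\oplus L)$ is of type 2-36, 2-35, 2-35, 3-31, respectively.
The curve $\Gamma_t$ lies in a section disjoint from the negative section $\Sigma$. It is a plane quartic, a plane cubic, a conic, or a curve of bidegree $(2,2)$.

The tautological class $\xi$ is trivial on $\Sigma$, and $k\xi-E$ is nef for $k\gg0$.
So by Lemma~\ref{lem:secant} the curve $\Gamma$ misses $\Sigma$ and embeds into $T$, and (S) does not occur.
A curve of positive genus in these linear systems has free dualizing sheaf.
We therefore get (I) for 3-9, 3-14 and 4-2, and $1+1$ for 3-19.
The data are a $1$-nodal curve in $T$ and a section of $L$ over it. That section extends to $T$, so the data are irreducible, and Lemma~\ref{lem:ample}\ref{it:onS} applies to the extension.

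\emph{Types 3-6, 3-18, 3-25, 4-4, 5-1, 5-2.}
Here $Z$ is obtained from $\PP^3$ by blowing up $n$ points and then a line $\lambda$ through them. For $n=0,1,2$ it has type 2-33, 3-30, 4-12.
The curve $\Gamma_t\subset\PP^3$ misses $\lambda$. It is an elliptic quartic, a conic or a line for $n=0$, a conic for $n=1$, and a conic or a line for $n=2$.

The class $2h-E$ is nef, so any $h$-trivial curve that meets $\Gamma$ is a component of $\Gamma$.
Hence either $\Gamma$ misses the exceptional locus of $Z\to\PP^3$, or it contains a fiber of the exceptional divisor $E_\lambda$.

In the first case plane components have degree at most $2$. So $\Gamma$ is an irreducible nodal quartic, as in (I), or $1+1$.
In the second case the other component is a smooth curve of the degree and genus of $\Gamma_t$ that meets $\lambda$ once. This gives the entries with~$\bowtie$.
For $n=2$ the second case is impossible, because both rulings of $E_\lambda$ then have anticanonical degree~$1$.

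All these parameter spaces are irreducible.
For $n=0$ existence follows from Lemma~\ref{lem:ample}\ref{it:nef}.
For $n=1$ it follows from Lemma~\ref{lem:ample}\ref{it:onS}, applied to the plane $S$ of the conic.
For $n=2$ the class
\[
-K_Z-S=(h-E_1)+(h-E_2)+(h-E_1-E_2-E_\lambda)
\]
is nef and is trivial only on curves in $E_\lambda$. These curves miss $\Gamma$, so the proof of that lemma still applies.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:plane}, \ref{thm:ordinary} and~\ref{thm:factorial}]
Let $X$ be a $1$-nodal Fano threefold with $\rho(X)\ge2$.
If it has a plane through the node, it is described by Propositions~\ref{prop:reduction} and~\ref{prop:pairs}.
Otherwise it is ordinary by Proposition~\ref{prop:dichotomy}. Proposition~\ref{prop:base} and this section together cover all $88$ types.

So $X$ has one of the $18+71+37$ listed descriptions.
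Each description has an irreducible parameter space, in which the Fano condition is open and nonempty.
It remains to show that different descriptions lie in different connected components.

The type, factoriality and $\delta$ are locally constant.
They separate all the descriptions except six pairs: the two factorial ones in each of the types 2-1, 2-3, 2-5 and 2-10, the two of type 2-29 with $\delta=24$, and the two of type 3-10 with $\delta=60$.
In particular, no threefold of Table~\ref{table:ordinary} has a plane through the node.

In each of these six types $X$ has a unique birational contraction onto a threefold of Picard number~$1$, and this contraction deforms with $X$.
For one member of the pair its target is smooth. For the other it is an isomorphism near the node.
These conditions are open and exclude each other, so the six pairs are separated as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nodal}]
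By \S\ref{ss:smoothing}, a singular nodal Fano threefold deforms to a $1$-nodal one of the same type.
For $\rho\ge2$ the listed types are exactly those absent from Theorems~\ref{thm:plane}, \ref{thm:ordinary} and~\ref{thm:factorial}.
For $\rho=1$ use \cite[Table~1]{KP}.
\end{proof}

\begin{thebibliography}{CKMS}

\bibitem[An85]{An85} T.~Ando, \emph{On extremal rays of the higher dimensional varieties}, Invent. Math. \textbf{81} (1985), 347--357.

\bibitem[AW98]{AW98} M.~Andreatta, J.~A.~Wi\'sniewski, \emph{On contractions of smooth varieties}, J. Algebraic Geom. \textbf{7} (1998), 253--312.

\bibitem[CKMS]{CKMS} I.~Cheltsov, I.~Krylov, J.~Martinez-Garcia, E.~Shinder, \emph{On maximally non-factorial nodal Fano threefolds}, arXiv:2305.09081.

\bibitem[CKSZ]{CKSZ} I.~Cheltsov, A.-S.~Kaloghiros, R.~\'Smiech, J.~Zhao, \emph{Degenerations of elliptic quartics and K-moduli of Fano threefolds}, arXiv:2608.30855.

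\bibitem[Cl83]{Cl83} C.~H.~Clemens, \emph{Double solids}, Adv. Math. \textbf{47} (1983), 107--230.

\bibitem[Cu88]{Cu88} S.~Cutkosky, \emph{Elementary contractions of Gorenstein threefolds}, Math. Ann. \textbf{280} (1988), 521--525.

\bibitem[Fr86]{Fr86} R.~Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. \textbf{274} (1986), 671--689.

\bibitem[Fu90]{Fu90} T.~Fujita, \emph{Classification theories of polarized varieties}, Cambridge Univ. Press, 1990.

\bibitem[Ga]{Ga} S.~Galkin, \emph{Small toric degenerations of Fano threefolds}, arXiv:1809.02705.

\bibitem[JR11]{JR11} P.~Jahnke, I.~Radloff, \emph{Terminal Fano threefolds and their smoothings}, Math. Z. \textbf{269} (2011), 1129--1136.

\bibitem[Ka89]{Ka89} Y.~Kawamata, \emph{Small contractions of four dimensional algebraic manifolds}, Math. Ann. \textbf{284} (1989), 595--600.

\bibitem[KP]{KP} A.~Kuznetsov, Yu.~Prokhorov, \emph{One-nodal Fano threefolds with Picard number one}, arXiv:2312.13782.

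\bibitem[Ma86]{Ma86} H.~Maeda, \emph{Classification of logarithmic Fano threefolds}, Compositio Math. \textbf{57} (1986), 81--125.

\bibitem[Mo82]{Mo82} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem[MM81]{MM81} S.~Mori, S.~Mukai, \emph{Classification of Fano $3$-folds with $B_2\ge2$}, Manuscripta Math. \textbf{36} (1981), 147--162; erratum, ibid. \textbf{110} (2003), 407.

\bibitem[MM86]{MM86} S.~Mori, S.~Mukai, \emph{Classification of Fano $3$-folds with $B_2\ge2$, I}, in: Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, 1986, 496--545.

\bibitem[Na97]{Na97} Y.~Namikawa, \emph{Smoothing Fano $3$-folds}, J. Algebraic Geom. \textbf{6} (1997), 307--324.

\bibitem[P13]{P13} Yu.~Prokhorov, \emph{$G$-Fano threefolds, II}, arXiv:1101.3854.

\bibitem[P16]{P16} Yu.~Prokhorov, \emph{Singular Fano threefolds of genus $12$}, arXiv:1508.04371.

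\bibitem[Th98]{Th98} J.~F.~Thomsen, \emph{Irreducibility of $\overline M_{0,n}(G/P,\beta)$}, Internat. J. Math. \textbf{9} (1998), 367--376.

\end{thebibliography}

\end{document}
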